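\documentclass[10pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Ld}{\mathrm L}
\newcommand{\Hd}{\mathrm H}
\newcommand{\W}{\mathrm W}
\newcommand{\X}{\mathrm X}
\newcommand{\V}{\mathrm V}
\newcommand{\Y}{\mathrm Y}
\newcommand{\Z}{\mathrm Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of decay for the Vlasov-Navier-Stokes system\\
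with gravity in a half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider particles falling through a viscous incompressible fluid onto an absorbing
floor, as described by the three-dimensional Vlasov-Navier-Stokes system with gravity.
Ertzbischoff proved that, for small data, the fluid velocity and the particle density of
every Leray solution decay at polynomial rates. We give a short proof of this theorem,
with the same rates and under weaker assumptions. The Lipschitz bound on the fluid
velocity comes from one fixed point argument without time weights. The decay of all the
moments comes from one change of variable in space, performed at fixed initial velocity.
\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

A dilute cloud of heavy particles settling in a viscous fluid can be described by a
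distribution function $f(t,x,v)\geq0$, coupled to the velocity $u(t,x)$ and the pressure
$P(t,x)$ of the fluid. When the fluid fills the half-space
$\R^3_+:=\R^2\times(0,+\infty)$, this leads to the Vlasov-Navier-Stokes (VNS) system
\begin{align}
&\partial_tf+v\cdot\nabla_xf+\Div_v\big[f(u-v+G)\big]=0,\label{eq:V}\\
&\partial_tu+(u\cdot\nabla)u-\Delta u+\nabla P=B,\qquad \Div u=0,\label{eq:NS}\\
&B(t,x):=\int_{\R^3}f(t,x,v)\big(v-u(t,x)\big)\dd v,\label{eq:B}
\end{align}
for $t>0$, $x\in\R^3_+$ and $v\in\R^3$. The vector $G=(0,0,-g)$, with $g>0$, is the
gravity, and $B$ is the Brinkman force. The fluid sticks to the floor, and the floor emits
no particle:
\begin{equation}\label{eq:BC}
u=0\ \text{ on }\{x_3=0\},\qquad f=0\ \text{ on }\{x_3=0,\ v_3>0\}.
\end{equation}

\medskip
\textbf{The Cauchy problem.} Global weak solutions were built on the torus in \cite{BDGM}
and with an absorbing boundary in \cite{BGM}. The construction is adapted to
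\eqref{eq:V}--\eqref{eq:BC} in the appendix of \cite{E}. In three dimensions their
uniqueness is only known under additional assumptions, see \cite{HMMM}. The results below
concern every such solution.

\medskip
\textbf{Large time behavior.} Without gravity, the energy is dissipated and the particles
concentrate in velocity. After a conditional result of Choi and Kwon \cite{CK}, this was
proved for small data by Han-Kwan, Moussa and Moyano on the torus \cite{HKMM}, and then
in $\R^3$ \cite{HK} and in bounded domains \cite{EHKM}. Danchin \cite{Dan} revisited the
case of $\R^3$ with higher order energy functionals and reached the optimal rates. More
recently, Baradat, Ertzbischoff and Han-Kwan \cite{BEH} and Lemari\'e \cite{Lem} studied
the system by writing $f$ as a superposition of monokinetic phases.

Gravity feeds energy into the system, but it also drives the particles to the floor,
where they disappear. Ertzbischoff \cite{E} showed that the second effect wins for small
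data: $u$ decays in $\Ld^2$ like $t^{-3/4}$, and the density decays at a polynomial rate
dictated by the localization of the initial distribution. His method was used again for a
hydrodynamic limit in \cite{E2}. We know of no other proof of this result.

\medskip
\textbf{Main contribution of this paper.} We give a much shorter proof of the theorem of
\cite{E}. It occupies Sections \ref{sec:fluid}--\ref{sec:boot} and uses no statement from
the literature on the VNS system. Its external inputs are classical and are stated in the
Appendix: the DiPerna-Lions theory in the whole space, the basic estimates for the Stokes
semigroup, and Serrin's uniqueness theorem.

\medskip
We now fix the notation. The norm of $\Ld^r(\R^3_+)$ is written $\|\cdot\|_r$, and the norm
of an intersection is the sum of the norms. The spaces $\Ld^2_{\mathrm{div}}$ and
$\Hd^1_{0,\mathrm{div}}$ are the closures, in $\Ld^2$ and in $\Hd^1$, of the space
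$\mathscr D_{\mathrm{div}}$ of smooth divergence free fields with compact support in
$\R^3_+$. Unless stated otherwise, the constant hidden in $\lesssim$ depends only on $g$
and on the exponents involved.

\begin{defi}\label{def:norms}
For $\ell\geq0$, we set $m_\ell f:=\int_{\R^3}|v|^\ell f\dd v$ and $\rho_f:=m_0f$. For
$q,m,k\geq0$ and $r\in[1,\infty]$, we set
\begin{align*}
K_{q,r}(f_0)&:=\operatorname*{ess\,sup}_{v\in\R^3}\,(1+|v|^q)\|f_0(\cdot,v)\|_r,
&N_q(f_0)&:=K_{q,\infty}(f_0),\\
F_{q,m,r}(f_0)&:=\int_{\R^3}(1+|v|^q)\|(1+x_3^m)f_0(\cdot,v)\|_r\dd v,
&H_{q,m}(f_0)&:=F_{q,m,\infty}(f_0),\\
[f_0]_{k,r}&:=\int_{\R^3}\|(1+x_3+|v|)^kf_0(\cdot,v)\|_r\dd v.
\end{align*}
\end{defi}

The first two lines are the quantities of \cite{E}, and the proof uses the third. Since
$(1+x_3+|v|)^k\lesssim1+x_3^k+|v|^k$, they are related by
\begin{equation}\label{eq:norms}
[f_0]_{k,r}\lesssim K_{q,r}(f_0)+F_{0,k,r}(f_0)\qquad\text{if }0\leq k<q-3.
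\end{equation}

\begin{defi}[Navier-Stokes equations]\label{def:NS}
Given a force $B$ and $u_0\in\Ld^2_{\mathrm{div}}$, a \emph{weak solution} of
\eqref{eq:NS} on $[0,T]$ is a field
$u\in\Ld^\infty(0,T;\Ld^2_{\mathrm{div}})\cap\Ld^2(0,T;\Hd^1_{0,\mathrm{div}})$ such that
\[
\int_0^T\!\!\int_{\R^3_+}\big[u\cdot\partial_t\Phi+(u\otimes u-\nabla u):\nabla\Phi
+B\cdot\Phi\big]\dd x\dd t+\int_{\R^3_+}u_0\cdot\Phi(0)\dd x=0
\]
for all divergence free $\Phi\in\mathscr D([0,T)\times\R^3_+)$. It is a \emph{Leray
solution} if moreover, for $t\in[0,T]$,
\[
\|u(t)\|_2^2+2\int_0^t\|\nabla u\|_2^2\dd s\leq\|u_0\|_2^2
+2\int_0^t\!\!\int_{\R^3_+}B\cdot u\dd x\dd s.
\]
\end{defi}

\begin{defi}[VNS system]\label{def:VNS}
The data $(u_0,f_0)$ are \emph{admissible} if $u_0\in\Ld^2_{\mathrm{div}}$,
$0\leq f_0\in\Ld^1\cap\Ld^\infty(\R^3_+\times\R^3)$ and $|v|^2f_0$ is integrable. A pair
$(u,f)$ is a \emph{global Leray solution} with these data if, for every $T>0$:
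\begin{itemize}
\item $u$ is a Leray solution of \eqref{eq:NS} on $[0,T]$ with the force \eqref{eq:B};
\item $0\leq f\in\Ld^\infty(0,T;\Ld^1\cap\Ld^\infty(\R^3_+\times\R^3))$ and
\begin{equation}\label{eq:weakV}
\int_0^T\!\!\int_{\R^3_+\times\R^3}f\,\big[\partial_t\Psi+v\cdot\nabla_x\Psi
+(u-v+G)\cdot\nabla_v\Psi\big]\dd x\dd v\dd t
+\int_{\R^3_+\times\R^3}f_0\,\Psi(0)\dd x\dd v=0
\end{equation}
for all $\Psi\in\mathscr D([0,T)\times\R^6)$ vanishing on $\{x_3=0,\ v_3\leq0\}$.
\end{itemize}
\end{defi}

As usual, we work with the representatives of $u$ and $f$ that are weakly continuous in
time. The solutions of \cite[Definition 1.6]{E} satisfy Definition \ref{def:VNS}. They
also satisfy further energy inequalities, which we do not need.

\section{Main results}\label{sec:results}

For small data, the fluid slows down at the rate of the heat equation, and the particles
leave the domain at a rate which reflects the decay of $f_0$ in $x_3$ and $v$. The precise
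statement is the following.

\begin{thm}\label{thm:main}
Let $q\geq7$ and $m\geq4$. There are constants $\mathrm C,\mathrm C'>0$, depending only on
$g$, with the following property. Let $(u_0,f_0)$ be admissible data with
$u_0\in\Ld^1\cap\Ld^4(\R^3_+)$ and $F_{q,m,1}(f_0)<\infty$. Set
$C_0:=(1+F_{q,m,1}(f_0))^6$ and assume that
\begin{equation}\label{eq:small}
C_0\,\big(\|u_0\|_{\Ld^1\cap\Ld^4}+N_q(f_0)+H_{0,m}(f_0)\big)<\mathrm C.
\end{equation}
Then every global Leray solution with these data satisfies, for all $t\geq0$,
$\overline q\geq q$ and $k\in[0,\overline q-3)$,
\begin{align}
\|u(t)\|_2&\leq\frac{\Lambda_0}{(1+t)^{3/4}},\qquad
\Lambda_0:=\mathrm C'\Big(\|u_0\|_{\Ld^1\cap\Ld^4}
+\big(N_q(f_0)+H_{0,m}(f_0)\big)^{1/8}\Big),\label{eq:decayu}\\
\|\rho_f(t)\|_\infty&\leq C_{k,\overline q,g}\,
\frac{N_{\overline q}(f_0)+H_{0,k}(f_0)}{(1+t)^k}.\label{eq:decayrho}
\end{align}
\end{thm}

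The same proof gives all the moments in all the Lebesgue norms.

\begin{propo}\label{prop:moments}
Under the assumptions of Theorem \ref{thm:main}, for all $\ell\geq0$, $r\in[1,\infty]$,
$\overline q\geq q$, $k\in[0,\overline q-3)$ and $t\geq0$,
\[
\|m_\ell f(t)\|_r\lesssim\frac{K_{\overline q,r}(f_0)+F_{\ell,k,r}(f_0)}{(1+t)^k}.
\]
\end{propo}

\begin{rem}
Theorem \ref{thm:main} contains \cite[Theorem 2.1]{E}. Indeed, that theorem assumes
\eqref{eq:small} with $\Hd^1\cap\Ld^1$ in place of $\Ld^1\cap\Ld^4$, and
$\Hd^1\hookrightarrow\Ld^4$. Its constant $C_0$ may depend on a sum $\mathscr N_{q,m}(f_0)$
of norms, one of which is $F_{q,m,1}(f_0)$. Its other assumptions are not needed here; in
particular $u_0$ need not belong to any interpolation space for the Stokes operator.
Likewise, Proposition \ref{prop:moments} contains \cite[Propositions 2.2 and 2.3]{E}.
\end{rem}

The proof in \cite{E}, which builds on \cite{HKMM,HK}, is a loop. If $u$ is small in
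$\Ld^1_t\W^{1,\infty}_x$, then absorption makes the moments of $f$ decay, and hence the
force $B$. Viewing $B$ as a given source in \eqref{eq:NS}, one recovers the smallness of
$u$. We keep this loop and change the way each step is carried out.

\medskip
\textbf{Main strategy.}
\begin{itemize}
\item \emph{From the force to the fluid.} In \cite{E}, the Lipschitz bound is the end of a
chain: $\Hd^1$ estimates, Fourier splitting, and time-weighted maximal regularity in
$\Ld^2$ and then in $\Ld^p$. We observe instead that, for $\Y=\Ld^{4/3}\cap\Ld^4$, the
Stokes semigroup maps $\Y$ into $\Ld^\infty_t\Y\cap\Ld^1_t\W^{1,\infty}_x$. The product
of these two norms controls $(u\cdot\nabla)u$ in $\Ld^1_t\Y$. A fixed point argument in
the manner of Kato \cite{Kato} and Ukai \cite{Ukai} then gives the Lipschitz bound at
once. No decay rate for $u$ enters the loop.

\item \emph{From the fluid to the particles.} In \cite{E}, absorption is quantified by the
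exit geometric condition of \cite{GHKM}. The moments are estimated along backward
characteristics, by a change of variable in velocity going back to \cite{BD}, followed by
a change of variable in space from \cite{HKM}. We follow the characteristics forward and
freeze the initial velocity, which amounts to viewing $f$ as a superposition of
monokinetic phases, as in \cite{BEH,Lem}. Each phase is moved by a map close to a
translation, so only the change of variable in space remains. The exit condition is
replaced by one inequality, which compares a trajectory with the free fall as in
\cite{E}.

\item \emph{Starting the loop.} The only qualitative fact that we need about a Leray
solution is $B\in\Ld^1_{\mathrm{loc}}(\R^+;\Y)$. As in \cite{HKMM,E}, we alternate between
moment bounds and parabolic smoothing. Here this takes one kinetic lemma, used twice, and
Duhamel's formula; the theory of epochs of regularity is not needed. The kinetic lemma is
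a superlevel estimate for the flow, of the kind used in \cite{CDL}.
\end{itemize}

\textbf{Outline of the paper.} Section \ref{sec:fluid} treats the Navier-Stokes equations
with a given force. Section \ref{sec:prelim} contains the qualitative properties of Leray
solutions, and Section \ref{sec:abs} the decay of the moments. The loop is closed in
Section \ref{sec:boot}.

\section{Conditional estimates for the fluid velocity}\label{sec:fluid}

In this section $B$ is an arbitrary force. We write $S(t)=e^{-tA}\mathbb P$ for the Stokes
semigroup composed with the Leray projector (see Section \ref{app:stokes}), and
\[
\mathcal L(a,h)(t):=S(t)a+\int_0^tS(t-s)h(s)\dd s.
\]
Let $\Y:=\Ld^{4/3}\cap\Ld^4(\R^3_+)$, so that $\|a\|_r\leq\|a\|_\Y$ for $4/3\leq r\leq4$,
and let
\[
\tn{w}_T:=\|w\|_{\Ld^\infty(0,T;\Y)}+\int_0^T\|w(t)\|_{\W^{1,\infty}}\dd t,
\qquad\|w\|_{\W^{1,\infty}}:=\|w\|_\infty+\|\nabla w\|_\infty.
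\]

\begin{lem}\label{lem:linear}
There is a universal constant $\kappa\geq1$ such that, for all $T>0$,
\[
\tn{\mathcal L(a,h)}_T\leq\kappa\big(\|a\|_\Y+\|h\|_{\Ld^1(0,T;\Y)}\big).
\]
\end{lem}

\begin{proof}
The semigroup estimate \eqref{eq:LrLp} gives $\|S(t)a\|_\Y\lesssim\|a\|_\Y$. Using it with
$p=\infty$, and with $r=4$ for $t\leq1$ and $r=4/3$ for $t\geq1$, we also get
\[
\|S(t)a\|_{\W^{1,\infty}}\lesssim\min\big(t^{-7/8},t^{-9/8}\big)\|a\|_\Y.
\]
The right-hand side is integrable on $(0,\infty)$. This settles the case $h=0$, and the
general case follows by Minkowski's inequality and Fubini's theorem.
\end{proof}

\begin{thm}\label{thm:fluid}
Let $u$ be a Leray solution of \eqref{eq:NS} on $[0,T]$ with datum $u_0$ and force $B$.
Assume that
\begin{equation}\label{eq:alpha}
\alpha(T):=\|u_0\|_\Y+\int_0^T\|B(t)\|_\Y\dd t\leq\alpha_\star:=\frac1{8\kappa^2}.
\end{equation}
Then $\tn u_T\leq1/4$. Moreover, for all $t\in[0,T]$,
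\begin{equation}\label{eq:beta}
\|u(t)\|_2\lesssim\frac{\beta(T)}{(1+t)^{3/4}},\qquad
\beta(T):=\|u_0\|_1+\|u_0\|_\Y+\int_0^T\|(1+s+x_3)B(s)\|_\Y\dd s,
\end{equation}
with a universal constant.
\end{thm}

\begin{proof}
We write $\alpha=\alpha(T)$ and $\beta=\beta(T)$, and note that $\alpha\leq\beta$.

$\bullet$ \emph{The Lipschitz bound.} By H\"older's inequality,
$\|(w\cdot\nabla)w'\|_{\Ld^1(0,T;\Y)}\leq\tn w_T\tn{w'}_T$. Consider the map
$\Gamma(w):=\mathcal L\big(u_0,B-(w\cdot\nabla)w\big)$ on the closed ball
$\{\tn w_T\leq2\kappa\alpha\}$. By Lemma \ref{lem:linear} and \eqref{eq:alpha},
\[
\tn{\Gamma(w)}_T\leq\kappa\alpha+4\kappa^3\alpha^2\leq2\kappa\alpha,\qquad
\tn{\Gamma(w)-\Gamma(w')}_T\leq4\kappa^2\alpha\,\tn{w-w'}_T\leq\tfrac12\tn{w-w'}_T.
\]
Hence $\Gamma$ has a fixed point $w$ in this ball. Since
$B-(w\cdot\nabla)w\in\Ld^1(0,T;\Ld^2)$, Lemma \ref{lem:duhamel}(i) shows that
$w\in\mathscr C([0,T];\Ld^2)$ is a weak solution of \eqref{eq:NS} with datum $u_0$ and
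force $B$. It belongs to $\Ld^\infty(0,T;\Ld^4)$, so $u=w$ by Theorem \ref{thm:serrin}.
Thus $u=\Gamma(u)$ and $\tn u_T\leq2\kappa\alpha\leq1/4$.

$\bullet$ \emph{The decay.} Let $h:=B-(u\cdot\nabla)u$. For $\tau>0$ and $\|\psi\|_2\leq1$,
the field $\phi:=S(\tau)\psi$ vanishes on the boundary. By \eqref{eq:LrLp} and Hardy's
inequality $\|\phi/x_3\|_3\leq\frac32\|\partial_3\phi\|_3$, we have
\[
\|\phi\|_\infty+\|\nabla\phi\|_3+\|\phi/x_3\|_3\lesssim\tau^{-3/4}.
\]
Now $S(\tau)$ is self-adjoint on $\Ld^2$, and
$\int h\cdot\phi=\int x_3B\cdot(\phi/x_3)+\int u\otimes u:\nabla\phi$. By duality,
\[
\|S(\tau)u_0\|_2\lesssim\tau^{-3/4}\|u_0\|_1,\qquad
\|S(\tau)h\|_2\lesssim\tau^{-3/4}\big(\|x_3B\|_{3/2}+\|u\|_{3/2}\|u\|_\infty\big).
\]
In the formula $u=\mathcal L(u_0,h)$, we use the second bound for $s<t/2$, and
$\|S(t-s)h\|_2\leq\|h\|_2$ for $s>t/2$. This gives
\[
t^{3/4}\|u(t)\|_2\leq C\|u_0\|_1
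+C\int_0^{t/2}\!\big(\|x_3B\|_{3/2}+\|u\|_{3/2}\|u\|_\infty\big)\dd s
+2\int_{t/2}^t\!s^{3/4}\big(\|B\|_2+\|u\|_2\|\nabla u\|_\infty\big)\dd s.
\]
The terms containing $u_0$ or $B$ are bounded by $C\beta$, and
$\int_0^T\|u\|_{3/2}\|u\|_\infty\dd s\leq\tn u_T^2\lesssim\beta$. The finite quantity
$\Lambda:=\sup_{t\leq T}t^{3/4}\|u(t)\|_2$ therefore satisfies
\[
\Lambda\leq C\beta+2\Lambda\,\tn u_T\leq C\beta+\Lambda/2.
\]
So $\Lambda\lesssim\beta$. Since also $\|u(t)\|_2\leq\tn u_T\lesssim\beta$, we obtain
\eqref{eq:beta}.
\end{proof}

\begin{rem}
The corresponding statement \cite[Theorem 3.1]{E} only assumes that $\|B(t)\|_2$ decays.
We do not use it, and we could not follow the step of its proof in which
$\int_0^t\|B\|_2\dd s$ is treated as a decaying quantity. Above, the large scales of the
force are controlled by $\|x_3B\|_{3/2}$.
\end{rem}

\section{Preliminaries on Leray solutions}\label{sec:prelim}

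In this section, $(u,f)$ is any global Leray solution with admissible data, and $T>0$ is
fixed. There is no smallness assumption, and the constants may depend on $T$ and on the
solution. From now on, $u$, $f$ and $f_0$ are extended by zero to $\{x_3\leq0\}$.

\subsection{Characteristic curves and a comparison principle}

Write $z=(x,v)\in\R^6$ and $b(t,z):=\big(v,\,u(t,x)-v+G\big)$. The extension of $u$ lies in
$\Ld^\infty(0,T;\Ld^2(\R^3))\cap\Ld^2(0,T;\Hd^1(\R^3))$, hence in
$\Ld^3((0,T)\times\R^3)$. So $b\in\Ld^1(0,T;\W^{1,1}_{\mathrm{loc}})$, $\Div_zb=-3$, and
\begin{equation}\label{eq:growth}
\frac{|b|}{1+|z|}\leq C+\frac{|u|}{|v|}\one_{|v|<|u|}
\in\Ld^\infty\big((0,T)\times\R^6\big)+\Ld^1\big((0,T)\times\R^6\big),
\end{equation}
because the integral of the last term in $v$ equals $2\pi|u|^3$. Theorem \ref{thm:DL}
provides a flow $\Z_t=(\X_t,\V_t)$ of $b$ on $\R^6$. Solving the differential equation, we
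find for almost every $z=(x,v)$ and all $t\in[0,T]$
\begin{align}
\V_t&=e^{-t}v+(1-e^{-t})G+\int_0^te^{s-t}u(s,\X_s)\dd s,\label{eq:Vt}\\
\X_t&=x+(1-e^{-t})v+(t-1+e^{-t})G+\int_0^t(1-e^{s-t})u(s,\X_s)\dd s.\label{eq:Xt}
\end{align}
For $h_0\geq0$, the push-forward $(\Z_t)_\#h_0$ is defined by
$\int\psi\,(\Z_t)_\#h_0\dd z=\int\psi(\Z_t)h_0\dd z$. By \eqref{eq:compress} and
H\"older's inequality, it is a function, and
\begin{equation}\label{eq:push}
\|(\Z_t)_\#h_0\|_{\Ld^a(\R^6)}\lesssim\|h_0\|_{\Ld^a(\R^6)},\qquad1\leq a\leq\infty.
\end{equation}
The following lemma is the only place where the Vlasov equation is used.

\begin{lem}\label{lem:comparison}
For all $t\in[0,T]$, we have $f(t)\leq(\Z_t)_\#f_0$.
\end{lem}

\begin{proof}
$\bullet$ \emph{The extension of $f$ is a subsolution.} Let $\zeta$ be smooth and
nonincreasing, with $\zeta=1$ on $(-\infty,0]$ and $\zeta=0$ on $[1,\infty)$. For
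$0<\eps\leq1$, the function $\chi_\eps:=1-\zeta(x_3/\eps)\zeta(v_3/\eps)$ vanishes on
$\{x_3=0,\ v_3\leq0\}$ and tends to $1$ on $\{x_3>0\}$. It satisfies
\[
b\cdot\nabla_z\chi_\eps
=\frac{v_3}\eps\,\Big|\zeta'\Big(\frac{x_3}\eps\Big)\Big|\,\zeta\Big(\frac{v_3}\eps\Big)
+\frac{u_3-v_3-g}\eps\,\zeta\Big(\frac{x_3}\eps\Big)\Big|\zeta'\Big(\frac{v_3}\eps\Big)\Big|
\leq\frac C\eps\,(1+|u|)\,\one_{x_3<\eps}\,\one_{0<v_3<\eps}.
\]
The integral of the right-hand side over a bounded subset of $\{0<t<T,\ x_3>0\}$ tends to
$0$ with $\eps$. Given $0\leq\Psi\in\mathscr D([0,T)\times\R^6)$, we test \eqref{eq:weakV}
with $\Psi\chi_\eps$. Since $f$ is bounded and nonnegative, we get in the limit
\begin{equation}\label{eq:sub}
\int_0^T\!\!\int_{\R^6}f\,(\partial_t\Psi+b\cdot\nabla_z\Psi)\dd z\dd t
+\int_{\R^6}f_0\Psi(0)\dd z\geq0.
\end{equation}

$\bullet$ \emph{Comparison.} By the chain rule along trajectories, $(\Z_t)_\#f_0$
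satisfies \eqref{eq:sub} with equality. Let $h(t):=f(t)-(\Z_t)_\#f_0$ for $t\geq0$ and
$h(t):=0$ for $t<0$. Then $h$ is bounded and integrable, and $\partial_th+\Div_z(bh)\leq0$
in $\mathscr D'((-\infty,T)\times\R^6)$. By Theorem \ref{thm:DL}(ii), its mollifications
$h_\eps$ in $z$ satisfy
\[
\partial_th_\eps+b\cdot\nabla_zh_\eps-3h_\eps\leq r_\eps,\qquad
r_\eps\to0\ \text{ in }\Ld^1_{\mathrm{loc}}.
\]
All the terms except the first are locally integrable functions. The chain rule for the
nondecreasing function $s\mapsto s^+$ (justified by a further mollification in time) gives
$\partial_th_\eps^++\Div_z(bh_\eps^+)\leq|r_\eps|$. Hence
$\partial_th^++\Div_z(bh^+)\leq0$. We test this inequality with $\theta(z/R)$, where
$R\geq1$ and $0\leq\theta\in\mathscr D(\R^6)$ equals $1$ on the unit ball. For almost every
$t$,
\[
\int_{|z|\leq R}h^+(t)\dd z\lesssim\int_0^T\!\!\int_{|z|\geq R}h^+\frac{|b|}{1+|z|}\dd z\dd s.
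\]
By \eqref{eq:growth}, the right-hand side tends to $0$ as $R\to\infty$. This proves the
lemma for almost every $t$, and then for every $t$ by weak continuity.
\end{proof}

\subsection{Local in time integrability of the Brinkman force}

\begin{lem}\label{lem:gain}
Assume that $N_4(f_0)<\infty$ and that $u\in\Ld^1(0,T;\Ld^p)$ for some $p\in[6,\infty)$.
Then $B\in\Ld^1(0,T;\Ld^r)$ for all $1\leq r<p/4$.
\end{lem}

\begin{proof}
For $\lambda\geq1+g$, consider the set of strongly accelerated particles
\[
E_\lambda:=\Big\{z=(x,v)\in\R^6:\ |v|\leq\lambda,\
\sup_{t\in[0,T]}|\V_t(z)|>2\lambda\Big\}.
\]
For almost every $z\in E_\lambda$, formula \eqref{eq:Vt} at the first time when
$|\V_t|=2\lambda$ gives
\[
\lambda\leq\int_0^T|u(s,\X_s)|\,\one_{|\V_s|\leq2\lambda}\dd s.
\]
We take the $\Ld^p$ norm in $z$ and use Minkowski's inequality and \eqref{eq:compress}. We
obtain $\lambda|E_\lambda|^{1/p}\lesssim\lambda^{3/p}\int_0^T\|u\|_p\dd s$, that is,
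$|E_\lambda|\lesssim\lambda^{3-p}$.

Let $1\leq a<\infty$. The assumptions on $f_0$ give
\[
\int_{|v|>\lambda}f_0^a\dd z\leq\big(N_4(f_0)\lambda^{-4}\big)^{a-1}\lambda^{-2}
\int|v|^2f_0\dd z\lesssim\lambda^{2-4a}.
\]
By Lemma \ref{lem:comparison},
$f(t)\one_{|v|>2\lambda}\leq(\Z_t)_\#\big(f_0\one_{|v|>\lambda}+f_0\one_{E_\lambda}\big)$.
So \eqref{eq:push} yields
\[
\|f(t)\one_{|v|>2\lambda}\|_{\Ld^a(\R^6)}\lesssim\lambda^{-4+2/a}+\lambda^{(3-p)/a}.
\]
By H\"older's inequality in $v$, for $\ell\in\{0,1\}$,
\[
\Big\|\int_{2\lambda<|v|\leq4\lambda}|v|^\ell f(t)\dd v\Big\|_a
\lesssim\lambda^{\ell+3-3/a}\,\|f(t)\one_{|v|>2\lambda}\|_{\Ld^a(\R^6)}
\lesssim\lambda^{\ell-1-1/a}+\lambda^{\ell+3-p/a}.
\]
This is summable over $\lambda=2^n(1+g)$, $n\geq0$, if $a<p/(\ell+3)$. The velocities
$|v|\leq2(1+g)$ are harmless, since $f(t)$ is bounded in $\Ld^1\cap\Ld^\infty$. Therefore
\[
\rho_f\in\Ld^\infty(0,T;\Ld^a)\ \text{ for }1\leq a<p/3,\qquad
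m_1f\in\Ld^\infty(0,T;\Ld^r)\ \text{ for }1\leq r<p/4.
\]
We conclude from $|B|\leq m_1f+\rho_f|u|$ and H\"older's inequality with $1/a=1/r-1/p$.
\end{proof}

\begin{propo}\label{prop:local}
If $N_4(f_0)<\infty$, then $B\in\Ld^1(0,T;\Ld^r)$ for all $r\in[1,\infty)$.
\end{propo}

\begin{proof}
By the Sobolev embedding, Lemma \ref{lem:gain} applies with $p=6$. Moreover
$\|(u\cdot\nabla)u\|_r\lesssim\|u\|_{\Hd^1}^2$ for $1\leq r\leq3/2$. Hence
$h:=B-(u\cdot\nabla)u$ belongs to $\Ld^1(0,T;\Ld^r)$ for all $1\leq r<3/2$, and
$u=\mathcal L(u_0,h)$ by Lemma \ref{lem:duhamel}(ii). Given $p\in[6,\infty)$, choose
$r\in(1,3/2)$ such that $\gamma:=\frac32(\frac1r-\frac1p)<1$. By \eqref{eq:LrLp},
\[
\|u(t)\|_p\lesssim t^{-\frac32(\frac12-\frac1p)}\|u_0\|_2
+\int_0^t(t-s)^{-\gamma}\|h(s)\|_r\dd s,
\]
which is integrable on $(0,T)$. Thus Lemma \ref{lem:gain} applies with every
$p\in[6,\infty)$.
\end{proof}

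\section{Absorption and decay of the moments}\label{sec:abs}

In this section, $(u,f)$ is a global Leray solution such that
\begin{equation}\label{eq:lip}
\int_0^T\|u(t)\|_{\W^{1,\infty}}\dd t\leq\frac14,
\end{equation}
and the constants do not depend on $T$. As $u(t)$ vanishes on the boundary, its extension
is Lipschitz on $\R^3$ with constant $\|\nabla u(t)\|_\infty$. By the Cauchy-Lipschitz
theorem, the flow of Section \ref{sec:prelim} agrees almost everywhere with the classical
flow. We use the latter, for which \eqref{eq:Vt}--\eqref{eq:Xt} hold at every point.

\begin{lem}\label{lem:flow}
For all $t\in[0,T]$ and $x,y,v\in\R^3$,
\begin{gather}
|\X_t(x,v)-\X_t(y,v)|\geq\tfrac12|x-y|,\label{eq:inj}\\
\X_t(x,v)_3+gt\leq x_3+|v|+g+1,\qquad|\V_t(x,v)|\leq e^{-t}|v|+g+1.\label{eq:fall}
\end{gather}
\end{lem}

\begin{proof}
Let $d(t):=\X_t(x,v)-\X_t(y,v)$. By \eqref{eq:Xt} and \eqref{eq:lip},
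$|d(t)-d(0)|\leq\frac14\sup_{[0,T]}|d|$. Hence $\sup_{[0,T]}|d|\leq\frac43|d(0)|$, and then
$|d(t)|\geq\frac23|d(0)|$. The bounds \eqref{eq:fall} are read directly from
\eqref{eq:Xt}, \eqref{eq:Vt} and \eqref{eq:lip}.
\end{proof}

The first bound in \eqref{eq:fall} contains the whole absorption effect. A particle which
is still above the floor at time $t$ must have started with $1+x_3+|v|\gtrsim t$.

\begin{propo}\label{prop:abs}
For all $t\in[0,T]$, $k,\ell\geq0$ and $r\in[1,\infty]$,
\begin{align}
\Big\|\int_{\R^3}(1+t+x_3+|v|)^kf(t,\cdot,v)\dd v\Big\|_r&\lesssim[f_0]_{k,r},
\label{eq:abs1}\\
(1+t)^k\|m_\ell f(t)\|_r&\lesssim[f_0]_{k,r}+\int_{\R^3}|v|^\ell\|f_0(\cdot,v)\|_r\dd v.
\label{eq:abs2}
\end{align}
\end{propo}

\begin{proof}
Fix $t$, and let $W,W_0\geq0$ be continuous weights on $\R^3_+\times\R^3$ such that
\begin{equation}\label{eq:weights}
W(\Z_t(x,v))\leq W_0(x,v)\qquad\text{whenever }x_3>0\text{ and }\X_t(x,v)_3>0.
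\end{equation}
Let $\varphi\geq0$ be a Borel function which vanishes outside $\R^3_+$, and let $r'$ be the
conjugate exponent of $r$. For fixed $v$, \eqref{eq:inj} shows that $x\mapsto\X_t(x,v)$ is
injective, with a $2$-Lipschitz inverse on its range. The preimage of a set $E$ therefore
has measure at most $8|E|$, so that
$\|\varphi(\X_t(\cdot,v))\|_{r'}\leq8\|\varphi\|_{r'}$. By Lemma \ref{lem:comparison},
\eqref{eq:weights} and H\"older's inequality in $x$,
\[
\int\varphi\,Wf(t)\dd x\dd v\leq\int\varphi(\X_t)\,W_0f_0\dd x\dd v
\leq8\|\varphi\|_{r'}\int_{\R^3}\|(W_0f_0)(\cdot,v)\|_r\dd v.
\]
By duality,
\begin{equation}\label{eq:master}
\Big\|\int_{\R^3}Wf(t)\dd v\Big\|_r\leq8\int_{\R^3}\|(W_0f_0)(\cdot,v)\|_r\dd v.
\end{equation}
It remains to choose the weights. If $x_3>0$ and $\X_t(x,v)_3>0$, then \eqref{eq:fall}
gives
\[
1+t+\X_t(x,v)_3+|\V_t(x,v)|\lesssim1+x_3+|v|.
\]
So we may take $W=(1+t+x_3+|v|)^k$ and $W_0=C(1+x_3+|v|)^k$. This proves \eqref{eq:abs1},
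and \eqref{eq:abs2} for $\ell=0$. If $\ell>0$, then at the same points
\[
(1+t)^k|\V_t|^\ell\lesssim(1+t)^k\big(1+e^{-\ell t}|v|^\ell\big)
\lesssim(1+x_3+|v|)^k+|v|^\ell,
\]
and \eqref{eq:abs2} follows from \eqref{eq:master} with $W=(1+t)^k|v|^\ell$.
\end{proof}

\section{Bootstrap and end of the proof}\label{sec:boot}

Let $(u_0,f_0)$ satisfy the assumptions of Theorem \ref{thm:main}, with a constant
$\mathrm C\leq1$ to be chosen, and let $(u,f)$ be any global Leray solution with these
data.

\subsection{Size of the data}

Set $\delta:=N_q(f_0)+H_{0,m}(f_0)$ and $M:=1+F_{q,m,1}(f_0)$. By \eqref{eq:small},
$M^6\delta\leq1$. Since $q\geq7$ and $m\geq4$, we have $[f_0]_{7/2,\infty}\lesssim\delta$
by \eqref{eq:norms}, and $[f_0]_{7/2,1}\lesssim M$. For $r\geq4/3$, H\"older's inequality
in $x$ and then in $v$ gives
\[
[f_0]_{7/2,r}\leq[f_0]_{7/2,1}^{1/r}\,[f_0]_{7/2,\infty}^{1-1/r}
\lesssim M^{3/4}\delta^{1/4}\leq\delta^{1/8}.
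\]
Consequently,
\begin{equation}\label{eq:eta}
\eta:=\|u_0\|_1+\|u_0\|_\Y+[f_0]_{7/2,4/3}+[f_0]_{7/2,4}
\lesssim\|u_0\|_{\Ld^1\cap\Ld^4}+\delta^{1/8}\lesssim\mathrm C^{1/8}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main} and Proposition \ref{prop:moments}}

Let $\alpha(T)$ and $\beta(T)$ be as in Theorem \ref{thm:fluid}, with $B$ the Brinkman
force. By Proposition \ref{prop:local}, the function $\alpha$ is finite and continuous on
$[0,\infty)$, and $\alpha(0)\leq\eta$.

Suppose that $\alpha(T)\leq\alpha_\star$. Then \eqref{eq:lip} holds by Theorem
\ref{thm:fluid}, so Proposition \ref{prop:abs} applies on $[0,T]$. Since
$|v-u|\leq(1+|u|)(1+|v|)$, we have
\[
(1+t+x_3)|B|\leq\frac{1+|u|}{(1+t)^{3/2}}\int_{\R^3}(1+t+x_3+|v|)^{7/2}f\dd v.
\]
Using \eqref{eq:abs1} with $r=4/3$ and $r=4$, and then \eqref{eq:lip}, we find
\[
\int_0^T\|(1+t+x_3)B(t)\|_\Y\dd t
\lesssim\eta\int_0^T\frac{1+\|u(t)\|_\infty}{(1+t)^{3/2}}\dd t\lesssim\eta.
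\]
We have thus found a constant $C_1\geq1$, depending only on $g$, such that
\begin{equation}\label{eq:boot}
\alpha(T)\leq\alpha_\star\quad\Longrightarrow\quad\alpha(T)\leq\beta(T)\leq C_1\eta.
\end{equation}
By \eqref{eq:eta}, we can choose $\mathrm C$, depending only on $g$, so that
$C_1\eta\leq\alpha_\star/2$. Then the continuous function $\alpha$ starts in
$[0,\alpha_\star/2]$ and takes no value in $(\alpha_\star/2,\alpha_\star]$. Hence
$\alpha(T)\leq\alpha_\star/2$ for all $T$.

It follows that \eqref{eq:lip} and $\beta(T)\leq C_1\eta$ hold for all $T$. The decay
\eqref{eq:decayu} is now a consequence of \eqref{eq:beta} and \eqref{eq:eta}. Proposition
\ref{prop:moments} follows from \eqref{eq:abs2} and \eqref{eq:norms}, because
$F_{0,k,r}(f_0)$ and the last integral in \eqref{eq:abs2} are both at most
$2F_{\ell,k,r}(f_0)$. Its case $\ell=0$, $r=\infty$ is \eqref{eq:decayrho}. \qed

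\appendix
\section{Appendix}

\subsection{DiPerna-Lions theory in the whole space}

The following results are in \cite[Lemma II.1 and Theorem III.2]{DL}; see also \cite{AC}.

\begin{thm}\label{thm:DL}
Let $b\in\Ld^1(0,T;\W^{1,1}_{\mathrm{loc}}(\R^d))$ be a vector field with bounded
divergence, such that $|b|/(1+|z|)\in(\Ld^1+\Ld^\infty)((0,T)\times\R^d)$.
\begin{enumerate}
\item[(i)] There is a measurable map $(t,z)\mapsto\Z_t(z)$ such that, for almost every
$z$, the curve $t\mapsto\Z_t(z)$ is an absolutely continuous solution of
$\dot\Z_t=b(t,\Z_t)$, $\Z_0=z$. Moreover there is $L>0$ such that, for all $t\in[0,T]$ and
all Borel functions $\psi\geq0$,
\begin{equation}\label{eq:compress}
\int_{\R^d}\psi(\Z_t(z))\dd z\leq L\int_{\R^d}\psi(z)\dd z.
\end{equation}
\item[(ii)] If $h\in\Ld^\infty((0,T)\times\R^d)$ and $\omega_\eps$ is a standard mollifier
in $z$, then $\Div\big(b\,(h*\omega_\eps)\big)-\Div(bh)*\omega_\eps$ tends to $0$ in
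$\Ld^1(0,T;\Ld^1_{\mathrm{loc}})$.
\end{enumerate}
\end{thm}

\subsection{The Stokes semigroup on the half-space}\label{app:stokes}

Let $\mathbb P$ be the Leray projector and $A=-\mathbb P\Delta$ the Stokes operator with
Dirichlet conditions. For $t>0$, the operator $S(t)=e^{-tA}\mathbb P$ is a self-adjoint
contraction of $\Ld^2(\R^3_+)$ with values in $\Hd^2\cap\Hd^1_{0,\mathrm{div}}$. The next
estimate is classical, see \cite{Ukai,BM,FM}.

\begin{thm}
Let $1<r<\infty$, $r\leq p\leq\infty$ and $j\in\{0,1\}$. Then $S(t)$ extends to
$\Ld^r(\R^3_+)$ and, for all $t>0$,
\begin{equation}\label{eq:LrLp}
\|\nabla^jS(t)a\|_p\leq C_{r,p}\,t^{-\frac j2-\frac32(\frac1r-\frac1p)}\|a\|_r.
\end{equation}
\end{thm}

Weak solutions of the Stokes equations are defined as in Definition \ref{def:NS}, without
the term $u\otimes u$. They are related to Duhamel's formula in the usual way.

\begin{lem}\label{lem:duhamel}
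Let $a\in\Ld^2_{\mathrm{div}}$.
\begin{enumerate}
\item[(i)] If $h\in\Ld^1(0,T;\Ld^2)$, then $\mathcal L(a,h)$ belongs to
$\mathscr C([0,T];\Ld^2_{\mathrm{div}})\cap\Ld^2(0,T;\Hd^1_{0,\mathrm{div}})$ and is a weak
solution of the Stokes equations with datum $a$ and force $h$.
\item[(ii)] If $w$ is a weak solution of the Stokes equations with datum $a$ and force
$h\in\Ld^1(0,T;\Ld^{6/5})$, then $w(t)=\mathcal L(a,h)(t)$ for almost every $t$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is the standard linear theory, see \cite[Section IV.2]{Sohr}. For (ii), note that
$\Hd^1_0\hookrightarrow\Ld^6$. By density, the weak formulation on $[0,t]$ therefore
extends to test functions in $\mathscr C^1([0,t];\Hd^1_{0,\mathrm{div}})$. If
$\psi\in\mathscr D_{\mathrm{div}}$, then $A\psi\in\mathscr D_{\mathrm{div}}$, so
$s\mapsto S(t-s)\psi$ is such a test function. It gives
$\int w(t)\cdot\psi=\int\mathcal L(a,h)(t)\cdot\psi$. By \eqref{eq:LrLp},
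$\mathcal L(a,h)(t)\in\Ld^2_{\mathrm{div}}$ for almost every $t$, and the claim follows.
\end{proof}

\subsection{Weak-strong uniqueness for the Navier-Stokes equations}

We use the following case of Serrin's theorem \cite{Serrin}, which holds in any domain
\cite[Theorem V.1.5.1]{Sohr}.

\begin{thm}\label{thm:serrin}
Let $u$ and $w$ be weak solutions of \eqref{eq:NS} on $[0,T]$, with the same datum
$u_0\in\Ld^2_{\mathrm{div}}$ and the same force $B\in\Ld^1(0,T;\Ld^2)$. If $u$ is a Leray
solution and $w\in\Ld^8(0,T;\Ld^4)$, then $u=w$.
\end{thm}

\end{document}
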